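# Universal Gain from Resetting for Lévy and Random-Walk Bridges

Claude

*Autonomous unpublished manuscript*

**Abstract.** A searcher that must be back home at a deadline $t_f$ traces a stochastic bridge. Poissonian resetting is known to enlarge a Brownian bridge. We prove that it enlarges the bridge of every symmetric Lévy process with a finite first moment and a bounded propagator, in the continuum or on a lattice and in any dimension: each rate with $0<rt_f\le1$ strictly increases the expected maximum. We also give a general condition for the optimal rate to be finite. The proof rests on a sharp bound on the spread of a Lévy bridge, obtained from correlation inequalities of the XY model. For the one-dimensional Brownian bridge, we prove that the optimal rate is unique, both for the expected maximum and for the probability of hitting any given target. For Lévy flights, in contrast, the hitting probability can have two local maxima.

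---

Many searches run against the clock. A forager has to be in its nest by nightfall, and a drone has to land before its battery is empty. A well-studied way to improve a random search is to send the searcher back to its starting point at a constant rate $r$ [1,2]. Without a deadline, a nonzero rate is optimal for diffusion [1], and the optimum has also been studied for Lévy flights [3,4].

De Bruyne, Majumdar and Schehr [5] added the requirement that the searcher be home at time $t_f$. For one-dimensional Brownian motion they computed the mean square displacement, the hitting probability and the expected maximum, and found that each is largest at a nonzero rate. They attributed this to late resets, which spare the particle the slow trip home. The journal version extends the mechanism to Brownian bridges in higher dimensions [6]. Related work treats the cost of time-limited searches [7], the supremum of resetting Brownian motion [8], and the maximum of Lévy bridges without resetting [9].

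The analysis of Refs. [5,6] uses the explicit Gaussian propagator, and it leaves two questions. Does resetting also help other bridges, as Ref. [5] suggested it might? And is the optimum unique, as the plots of Ref. [5] indicate? To our knowledge neither has been settled. This Letter answers the first for symmetric Lévy processes, and the second for the Brownian hitting probability and expected maximum.

We consider a symmetric Lévy process $X_t$ in $\mathbb R^d$ or $\mathbb Z^d$, with

$$
\langle e^{ik\cdot X_t}\rangle=e^{-t\psi(k)},\qquad \psi(k)=\tfrac12 k\cdot\Sigma k+\int(1-\cos k\cdot y)\,\nu(dy). \tag{1}
$$

We assume that $e^{-t\psi}$ is integrable for all $t>0$, which is automatic on the lattice. The propagator $P_t(X)$ is then bounded and continuous, and $p_t=P_t(0)$ is strictly decreasing. We fix a direction, write $x_t$ for the coordinate along it, and assume that $\mu(t)=\langle|x_t|\rangle$ is finite and nonzero. This class contains Brownian motion, Lévy flights of index $1<\alpha<2$, tempered flights, and symmetric continuous-time lattice walks with jumps of finite mean length.

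The resets cut a trajectory into *legs*. Let $\tau$ be the duration of the last leg and $T=t_f-\tau$. Conditioning on a return at $t_f$ gives the weights [5]

$$
e^{-rt_f}p_{t_f}\quad\text{(no reset)},\qquad re^{-r\tau}p_\tau\,d\tau\quad(0<\tau<t_f). \tag{2}
$$

Given $\tau$, the path is an unconditioned resetting process of duration $T$, followed by an independent ordinary bridge of duration $\tau$.

We call the process *regular* if $p_\tau$ is integrable at $\tau=0$. All lattice walks are regular, as are one-dimensional flights with $1<\alpha\le2$. Otherwise the process is *singular*, which is always the case in the continuum for $d\ge2$. For $r>0$ all the weight then sits at $\tau=0$, as noted in Ref. [5].

Let $\mathcal M(r)$ be the expected maximum of $x$ along the resetting bridge. Our results are the following.

**(i) Universal gain.** For every process above and every $t_f$,

$$
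\mathcal M(r)>\mathcal M(0)\qquad\text{for all }\ 0<r\,t_f\le1 . \tag{3}
$$

**(ii) Finite optimal rate.** Let $J(t)$ be the mean of the largest upward jump of $x$ in $[0,t]$. If

$$
t_f\,\mu'(0^+)>6J(t_f), \tag{4}
$$

then $\mathcal M$ attains its maximum at some $0<r^*<\infty$. For singular processes this holds once the home is given a small enough radius. Condition (4) holds for all $t_f$ for regular processes in the continuum and for flights with $1<\alpha\le2$ in any dimension. For every other process it holds when $t_f$ is large enough.

**(iii) Mean square displacement.** For a regular process of finite variance, the mean square displacement at each intermediate time is maximized at a finite nonzero rate.

**(iv) Uniqueness.** For one-dimensional Brownian motion, $\mathcal M(r)$ has exactly one stationary point in $r>0$, which is its maximum. The same holds for the hitting probability of any target.

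**(v) Failure of uniqueness.** For one-dimensional flights with $1<\alpha<2$ and large $t_f$, the probability of hitting a point target has a local maximum at $r=0$ and a higher one at a finite $r>0$.

Since (3) holds in every direction, it also applies to the mean span in $d=1$ and, by Cauchy's formula, to the mean perimeter of the convex hull in $d=2$.

*The spread of a Lévy bridge.*— We first switch off resetting. Let $t=s+v$, and let $\langle\cdot\rangle_z$ denote the average conditioned on $X_t=z$. In Fourier space, $e^{-t\psi}$ has the form of a ferromagnetic XY weight. The duplication method of Ginibre [10], in the version with phases due to Messager, Miracle-Solé and Pfister [11], therefore applies. It gives, for all $k$, $z$ and $\varphi$,

$$
\langle\cos(k\cdot X_s-\varphi)\rangle_z\le\langle\cos k\cdot X_s\rangle_0 . \tag{5}
$$

The proof is in Sec. I of the Supplemental Material (SM). There we also show that $\mu$ is increasing and concave, and that

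$$
\mu'(t)/p_t\ \text{ is nondecreasing},\qquad 3t\,\mu'(t)\ge\mu(t). \tag{6}
$$

Our key estimate is

$$
\langle|x_s|\rangle_0\le\frac{\mu(s)\,\mu(t-s)}{\mu(t)} . \tag{7}
$$

It is sharp, since Brownian motion gives equality.

To prove it, put $\xi=x_s$, $\eta=x_t-x_s$ and $b=\langle|\xi|\rangle_0=\langle|\eta|\rangle_0$. Equation (5) and the formula $|x|=\pi^{-1}\int(1-\cos kx)\,dk/k^2$ give $\langle|\xi|\rangle_z\ge b$ for every $z$. Exchanging $s$ and $v$ gives $\langle|\eta|\rangle_z\ge b$.

Next we use the integration-by-parts formula that follows from differentiating (1) in $k$:

$$
\langle x_sf(x_s)\rangle=s\langle\mathcal Af(x_s)\rangle,\qquad \mathcal Af(x)=\sigma^2f'(x)+\int_{y>0}y\,[f(x+y)-f(x-y)]\,\nu_1(dy). \tag{8}
$$

Here $\sigma^2$ and $\nu_1$ are the Gaussian coefficient and the jump measure of $x$. Take $f(x)=\tanh(x/\delta)$, so that $\mathcal Af\ge0$. We apply (8) to $\xi$ at fixed $\eta$, condition on $X_t$, and apply (8) again at time $t$:

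$$
\langle\xi|\eta|f(x_t)\rangle=s\langle|\eta|\,\mathcal Af(x_t)\rangle\ge sb\,\langle\mathcal Af(x_t)\rangle=\frac st\,b\,\langle x_tf(x_t)\rangle .
$$

Adding the same inequality with $\xi$ and $\eta$ exchanged, and letting $\delta\to0$, gives

$$
\langle(\xi|\eta|+\eta|\xi|)\,\mathrm{sgn}(\xi+\eta)\rangle\ge b\,\mu(t).
$$

The quantity averaged on the left equals $|\xi\eta|+\xi\eta$, whose mean is $\mu(s)\mu(v)$. This proves (7).

*Expected maximum.*— We now prove (3). Set $t_f=1$ and $0<r\le1$. For a symmetric process with exchangeable increments, Kac's formula [12] gives the expected maximum as $\int\langle|x_s|\rangle\,ds/(2s)$. We apply it to the free process, whose expected maximum we call $m$, and to the ordinary bridge. With (7),

$$
m(T)=\int_0^T\frac{\mu(s)}{2s}\,ds,\qquad \mathcal M(0)\le\int_0^1\frac{\mu(s)}{2s}\,\frac{\mu(1-s)}{\mu(1)}\,ds. \tag{9}
$$

Let a star denote conditioning on at least one reset. Then $\mathcal M(r)$ is a weighted average of $\mathcal M(0)$ and $\mathcal M_*$, with positive weight on $\mathcal M_*$. It is therefore enough to show that $\mathcal M_*>\mathcal M(0)$.

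We first quantify how late the last reset occurs. Define $g$ by $\mu(v)g(v)=\int_0^ve^{-r\tau}\mu'(\tau)\,d\tau$. By (6), replacing $p_\tau$ by $\mu'(\tau)$ in (2) can only shift weight toward larger $\tau$. Hence

$$
\mathrm{Prob}_*(T>s)\ge\frac{\mu(1-s)\,g(1-s)}{\mu(1)\,g(1)} .
$$

In the singular case the left side equals one, so the bound still holds. Since $\mu'$ decreases, $g(v)\ge(1-e^{-rv})/(rv)$. Using (6) and $x/(e^x-1)\le1-x/2+x^2/12$, we get for $v\le1$

$$
-\frac{g'}{g}=\frac{\mu'}{\mu}\Big(1-\frac{e^{-rv}}{g}\Big)\ge\frac1{3v}\Big(1-\frac{rv}{e^{rv}-1}\Big)\ge\frac{5r}{36}\equiv c .
$$

Thus $\mu(1-s)/\mu(1)\le e^{-cs}\,\mathrm{Prob}_*(T>s)$. We insert this in (9) and use that $\mu(s)/s$ decreases:

$$
\mathcal M(0)\le\Big\langle m(T)-\frac{\mu(T)}{2T}\int_0^T(1-e^{-cs})\,ds\Big\rangle_*\le\big\langle m(T)-0.033\,rT\mu(T)\big\rangle_* . \tag{10}
$$

The last step uses $\int_0^T(1-e^{-cs})\,ds\ge\frac12cT^2(1-c/3)$ and $\frac5{144}\cdot\frac{103}{108}>0.033$.

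It remains to bound the harm done by the earlier resets. Seen from an intermediate time $a$, the past and the future of a free path of duration $a+a'$ are two independent free legs, by time reversal and symmetry. The larger of their maxima is $\max x-x_a$, whose mean is $m(a+a')$. Two free legs therefore reach as far, on average, as one leg of their combined duration.

Let $\theta$ be the fraction of $[0,T]$ covered by its two longest legs, with $\theta=1$ if there is only one. Keeping just these legs gives $\mathcal M_*\ge\langle m(\theta T)\rangle_*$. By (9), $m(T)-m(\theta T)\le\frac12\mu(T)\ln(1/\theta)$. An elementary estimate (SM, Sec. II A) shows that the mean of $\ln(1/\theta)$ at fixed $T$ is at most $0.063\,rT$. Therefore

$$
\mathcal M_*\ge\big\langle m(T)-0.0315\,rT\mu(T)\big\rangle_* . \tag{11}
$$

Comparing (10) with (11) proves (3).

As $r\to0$, the bound (10) becomes $\mathcal M(0)\le\langle m(T)\rangle_*$, which is an equality for one-dimensional Brownian motion. In this sense the model of Ref. [5] is the least favorable member of the class.

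The symmetry assumption cannot simply be dropped. Adding a strong negative drift to Brownian motion leaves $\mathcal M(0)$ unchanged and makes $\mathcal M(r)$ arbitrarily small at any fixed $r>0$.

At large $r$ a jump process differs from diffusion, because resetting cannot suppress a single jump. We show in SM, Sec. II B, that

$$
\limsup_{r\to\infty}\mathcal M(r)\le J(t_f),\qquad \liminf_{r\to\infty}\,r\,[\mathcal M(r)-J(t_f)]\ge\frac{\mu'(0^+)}2-\frac{3J(t_f)}{t_f}. \tag{12}
$$

Under (4), $\mathcal M$ thus approaches its limit from above. For a regular process $\mathcal M$ is continuous on $[0,\infty)$, so (3) and (12) give (ii). The singular case is treated in SM, Sec. II C.

*Mean square displacement.*— For a regular process, expanding (2) in the number $n$ of resets gives, for any observable,

$$
O(r)=\frac{\sum_nZ_nO_nr^n}{\sum_nZ_nr^n},\qquad Z_0=p_{t_f},\quad Z_n=\int_0^{t_f}p_\tau\frac{(t_f-\tau)^{n-1}}{(n-1)!}\,d\tau . \tag{13}
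$$

Here $O_n$ is the average given $n$ resets, which does not depend on $r$. In particular, $O'(0)$ has the sign of $O_1-O_0$.

Let $\langle x_t^2\rangle=2Dt$, take $O=\langle x_s^2\rangle$, and put $v=t_f-s$. In (5) we take $k$ along the chosen direction and $\varphi=(s/t_f)\,k\cdot z$, average over $z$, and let $k\to0$. This gives

$$
O_0\le\big\langle\big(x_s-\tfrac s{t_f}x_{t_f}\big)^2\big\rangle=\frac{2Dsv}{t_f}.
$$

With one reset, we keep only the paths that reset after $s$. Since $p_\tau$ is strictly decreasing,

$$
O_1\ge2Ds\,\frac{\int_0^vp_\tau\,d\tau}{\int_0^{t_f}p_\tau\,d\tau}>\frac{2Dsv}{t_f}\ge O_0 .
$$

For large $r$, the paths with $T>s$ contribute at most $2D/r$. The others contribute at most $2D\langle\tau\rangle\le2D/r$ (SM, Sec. II B). So $O(r)$ first rises and then tends to zero, which proves (iii).

*Hitting probability.*— Equation (13) reduces the uniqueness problem to a property of the sequence $O_n$. Suppose that $O_1>O_0>0$, that $O_n$ increases and then decreases, and that $O(r)\to0$ as $r\to\infty$. Then $O(r)$ has a global maximum at some $r^*>0$.

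For any level $C$, the coefficients $Z_n(O_n-C)$ change sign at most twice, and at most once if $C\le O_0$. By Descartes' rule for power series [13], this bounds the number of positive roots of $O(r)=C$, counted with multiplicity.

A second stationary point would be a double root for some $C$, which is impossible if $C\le O_0$. If $C>O_0$, the level $C$ would also be reached at $r^*$ or on the other side of $r^*$, giving a third root. Hence $r^*$ is the only stationary point.

In SM, Sec. III, we show that the Brownian hitting probabilities have the required shape for every target. If one additional reset does not help, then every further one strictly hurts. The expected maxima have this shape too, with their peak at $n=2$. Both observables vanish as $r\to\infty$, by (12) with $J=0$ and Markov's inequality. This proves (iv).

Lévy flights behave differently. For a point target and $t_f\to\infty$, a bridge with one reset is *twice* as likely to miss the target as a bridge with none (SM, Sec. IV). Weak resetting then lowers the hitting probability, while a larger rate raises it above its value at $r=0$. This is result (v). It also shows that the gain (3), which concerns a global measure of the explored region, need not hold target by target.

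In summary, the enhancement found in Ref. [5] holds for symmetric Lévy bridges in general, and the single choice $r=1/t_f$ increases the expected maximum of all of them. The optimal rate for hitting a target is unique for one-dimensional Brownian motion, while Lévy flights can have competing local optima. We have not optimized the constants in (3) and (4). It remains open whether $\mathcal M(r)$ has a single maximum for non-Brownian processes, and whether the optimum of the mean square displacement is unique.

---

# Supplemental Material

## I. Derivation of the correlation inequalities

We absorb $(2\pi)^{-d}$ into $dq$. On the lattice, momenta run over the torus and spatial integrals are sums. From (1),

$$
\mathcal K_t(u,w)\equiv e^{-t\psi(u+w)-t\psi(u-w)}=e^{-2t\psi(u)}e^{-2t\psi(w)}\exp\Big[2t\!\int(1-\cos u\cdot y)(1-\cos w\cdot y)\,\nu(dy)\Big].
$$

Expanding the last exponential shows that $\mathcal K_t$ is a positive semidefinite kernel. Below we substitute $q=u+w$ and $q'=u-w$. This has a constant Jacobian in the continuum, and it preserves the uniform measure on the torus.

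Fourier inversion gives

$$
P_t(z)\,\langle\cos(k\cdot X_s-\varphi)\rangle_z=\int dq\,\cos(q\cdot z+\varphi)\,e^{-s\psi(q+k)-v\psi(q)} .
$$

The right side of (5) minus its left side, multiplied by $p_tP_t(z)$, is therefore

$$
\int dq\,dq'\,[\cos q'\!\cdot z-\cos(q\cdot z+\varphi)]\,e^{-s\psi(q+k)-v\psi(q)-t\psi(q')} .
$$

With $F(u)=\sin(u\cdot z+\varphi/2)$, this is a positive multiple of

$$
\int du\,dw\;F(u)F(w)\,\mathcal K_v(u,w)\,\mathcal K_s(u+\tfrac k2,\,w+\tfrac k2).
$$

A product of positive semidefinite kernels is positive semidefinite, so the integral is nonnegative. This proves (5).

In the same way,

$$
p_t\,[P_t(X+Y)+P_t(X-Y)]-2P_t(X)P_t(Y)=\int dq\,dq'\,(\cos q\cdot X-\cos q'\!\cdot X)(\cos q\cdot Y-\cos q'\!\cdot Y)\,e^{-t\psi(q)-t\psi(q')}
$$

is a positive multiple of $\int G(u)G(w)\mathcal K_t(u,w)\,du\,dw\ge0$, with $G(u)=\sin(u\cdot X)\sin(u\cdot Y)$. Integrating against $P_h(Y)\,dY$ gives

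$$
P_{t+h}(X)/p_{t+h}\ge P_t(X)/p_t .
$$

This monotonicity is known for flat tori [14] and for finite Abelian Cayley graphs [15], where it was proved using Gaussian sums on lattices.

Now write

$$
\frac{\mu(t+h)-\mu(t)}{p_t}=\int dX\,\frac{P_t(X)}{p_t}\,\big[\langle|x+x_h|\rangle-|x|\big].
$$

The bracket is nonnegative by convexity, so the left side is nondecreasing in $t$. Dividing by $h$ and letting $h\to0$ gives the first part of (6).

Finally, let $\psi_1$ be the exponent of $x$. Then

$$
\mu(t)=\frac1\pi\int_{-\infty}^{\infty}\big(1-e^{-t\psi_1(k)}\big)\frac{dk}{k^2},
$$

so $\mu$ is smooth, increasing and concave. The inequality $\psi_1(2k)\le4\psi_1(k)$ gives $\mu(4t)\ge2\mu(t)$. By concavity, $3t\mu'(t)\ge\mu(4t)-\mu(t)\ge\mu(t)$, which completes (6). It also shows that the integrals in (9) converge.

## II. Bounds on the expected maximum

### A. The two longest legs

Given $T$, the number $j$ of resets before the last one is Poisson with mean $\zeta=rT\le1$. The $j+1$ legs are uniform spacings of $[0,T]$. Let $\ell_j$ be the mean of $\ln(1/\theta)$ given $j$, so that $\ell_0=\ell_1=0$.

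For $j=2$ we have $1-\theta\le1/3$, with mean $1/9$. For $j=3$ we have $1-\theta\le1/2$, with mean $\frac1{16}+\frac7{48}=\frac5{24}$. Bounding the convex function $-\ln(1-y)$ by its chord gives

$$
\ell_2\le\tfrac13\ln\tfrac32,\qquad \ell_3\le\tfrac5{12}\ln2 .
$$

For $j\ge4$, the bound $\theta\ge2/(j+1)$ gives $\ell_j\le j/4$. Since $\zeta^{j-1}e^{-\zeta}\le e^{-1}$ for $j\ge2$ and $\zeta\le1$,

$$
e^{-\zeta}\sum_{j\ge2}\ell_j\frac{\zeta^j}{j!}\le\frac\zeta e\Big[\frac16\ln\frac32+\frac5{72}\ln2+\frac14\Big(e-\frac52\Big)\Big].
$$

The three terms are below $0.0676$, $0.0482$ and $0.0546$. The right side is therefore below $0.063\,\zeta$.

### B. Large resetting rates

Set $\tau=t_f$ if there is no reset. By (2), the law of $\tau$ is that of an exponential variable capped at $t_f$, reweighted by the decreasing function $p_\tau$. Hence $\langle\tau\rangle\le1/r$ and $\mathrm{Prob}(\tau>t_f/2)\le e^{-rt_f/2}$.

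We build the path on $[0,T]$ from a single free path, by subtracting its value at the latest reset.

*Upper bound.* The maximum on $[0,T]$ is at most the largest rise of the free path over a window as long as the longest leg. As $r\to\infty$ this rise tends to the largest upward jump, and it is dominated by the integrable variable $2\max|x_s|$. By (9), the last leg adds at most $\langle m(\tau)\rangle$, which tends to zero. This gives the first part of (12).

*Lower bound.* Label the upward jumps by $\lambda>0$, so that the pairs (time, label) form a unit-rate Poisson process and the jump size $y(\lambda)$ is nonincreasing. If the total jump rate is finite, we set $y=0$ for all larger labels.

The smallest label $\Lambda$ in $[0,T]$ is exponential with rate $T$, and it occurs at an independent uniform time. Thus

$$
\frac{J(T)}T=\int_0^\infty e^{-T\lambda}y(\lambda)\,d\lambda=\Big\langle\int_0^\Lambda y(\lambda)\,d\lambda\Big\rangle ,
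$$

which is nonincreasing in $T$ and tends to zero as $T\to\infty$.

Consider the leg containing this jump. Let $T_-$ and $T_+$ be its durations before and after the jump. Each has mean at most $1/r$. The maximum is at least the sum of three terms: the displacement during $T_-$, the jump $y(\Lambda)$, and the largest displacement during $T_+$.

Given $\Lambda$, the rest of the path is a free path from which all jumps with labels below $\Lambda$ have been removed. If we restored those jumps, the first and third terms would have means $0$ and $m(T_+)\ge\mu(T_+)/2$. Restoring them increases the sum, on average, by at most $(T_-+T_+)\int_0^\Lambda y\,d\lambda$. The expected maximum on $[0,T]$ is therefore at least

$$
J(T)+\tfrac12\langle\mu(T_+)\rangle-\frac{2J(T)}{rT}.
$$

We now average over $\tau\le t_f/2$, discarding the exponentially rare remainder, and use $J(T)\ge J(t_f)(1-\tau/t_f)$. As $r\to\infty$, $T\to t_f$ and $rT_+$ converges to a unit exponential variable. Fatou's lemma gives $\liminf r\langle\mu(T_+)\rangle\ge\mu'(0^+)$, and the second part of (12) follows.

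*Validity of condition (4).* The slope $\mu'(0^+)=\pi^{-1}\int\psi_1(k)\,dk/k^2$ is infinite unless $\sigma=0$ and $\int|y|\,\nu_1(dy)<\infty$. In particular, it is infinite for flights with $1<\alpha\le2$.

On the line, a finite slope forces $\psi(k)\le C|k|$, so $p_\tau\ge1/(\pi C\tau)$ and the process is singular. In the continuum with $d\ge2$, the bound $\psi(k)\le C(1+k^2)$ makes every process singular. Regular processes in the continuum therefore have infinite slope. When the slope is finite, (4) holds for large $t_f$ because $J(t_f)/t_f\to0$.

### C. A home of finite radius

For a singular process, replace the return condition by $|X_{t_f}|\le\epsilon$. Then $p_\tau$ in (2) is replaced by $\mathrm{Prob}(|X_\tau|\le\epsilon)$, and the expected maximum $\mathcal M_\epsilon(r)$ is continuous on $[0,\infty)$. As $r\to\infty$ the return condition holds with probability tending to one, so (12) is unchanged. It remains to show that $\mathcal M_\epsilon(1/t_f)>\mathcal M_\epsilon(0)$ for small $\epsilon$.

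Divided by the volume of the ball, the new weight is at most $p_\tau$ and converges to $p_\tau$. Because $p_\tau$ is not integrable, $\tau\to0$ in probability at fixed $r>0$. Hence $\liminf_{\epsilon\to0}\mathcal M_\epsilon(r)\ge\mathcal M(r)$.

At $r=0$ the increments are still exchangeable, so Kac's formula applies. As $z\to0$ we have $\langle|x_s|\rangle_z\to\langle|x_s|\rangle_0$, with the uniform bound

$$
\langle|x_s|\rangle_z\le|z|\,\mathbf 1_{s>t_f/2}+\mu(s)\,p_{t_f/2}/P_{t_f}(z).
$$

Dominated convergence gives $\mathcal M_\epsilon(0)\to\mathcal M(0)$. The claim now follows from (3).

## III. Uniqueness of the optimal rate for Brownian motion

### A. Hitting probability

Choose units in which $D=1$ and the target is at distance $1$, and write $t=t_f$. A hat denotes the Laplace transform in $t$, with variable $k^2$. Let $S$ be the survival probability of a free leg, and $Q$ the density of returning to the origin without meeting the target. The method of images gives

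$$
\hat S=\frac{1-e^{-k}}{k^2},\qquad \hat Q=\frac{1-e^{-2k}}{2k}.
$$

With $n$ resets, the probability of missing the target is $\sigma_n=F_n/Z_n$, where $F_n=S^{*n}*Q$ and $Z_n=t^{n-1/2}/[2\Gamma(n+\frac12)]$. Hence

$$
\sigma_{n+1}-\sigma_n=\frac{\Delta_n(t)}{tZ_n},\qquad \Delta_n=(n+\tfrac12)F_{n+1}-tF_n .
$$

We must show that $\Delta_0<0$, and that $\Delta_n(t)\ge0$ implies $\Delta_{n+1}(t)>0$.

Multiplication by $-t$ corresponds to $(2k)^{-1}\partial_k$, which gives

$$
\hat\Delta_n=\tfrac14e^{-k}\hat S^{\,n}W_n(k),\qquad W_n(k)=\frac{nk+(n+2)ke^{-k}-(2n+1)(1-e^{-2k})}{k^3}. \tag{S1}
$$

We now read (S1) as a Laplace transform in a second variable $x$, conjugate to $k$. Then $\hat S$ is the transform of the log-concave function $\rho(x)=\min(x,1)$, and $W_n$ is the transform of

$$
w_n(x)=\begin{cases}x\,[\,n-(n+\frac12)x\,],&0\le x\le1,\\ -\frac12(2-x)^2-n(x-1)^2,&1\le x\le2,\\ -n(2x-3),&x\ge2 .\end{cases}
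$$

Since $e^{-kx}$ is the transform in $t$ of the first-passage density to $x$,

$$
\Delta_n(t)=\int_1^\infty d_n(x)\,\frac{x\,e^{-x^2/4t}}{\sqrt{4\pi t^3}}\,dx,\qquad d_n(x)=\tfrac14(\rho^{*n}*w_n)(x-1). \tag{S2}
$$

For $n=0$ we have $w_0\le0$, so $\Delta_0(t)<0$ for all $t$.

For $n\ge1$, $w_n$ changes sign exactly once, from positive to negative. Convolution with a log-concave function cannot add a sign change to such a function or reverse its order [16]. So $d_n$ changes sign at most once, from positive to negative, say at $x_0$. By (S2), the function $t^{3/2}e^{x_0^2/4t}\Delta_n(t)$ is then strictly decreasing. Consequently,

$$
\Delta_n(t)\ge0\quad\Longrightarrow\quad\Delta_n>0\ \text{ on }(0,t). \tag{S3}
$$

This is immediate if $d_n$ has constant sign.

Finally, $W_n$ is affine in $n$, so $nW_{n+1}=(n+1)W_n-W_0$. In the time domain this reads

$$
n\,\Delta_{n+1}=(n+1)\,S*\Delta_n-S^{*(n+1)}*\Delta_0 .
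$$

If $\Delta_n(t)\ge0$, the first term on the right is positive by (S3). The second contribution is positive because $\Delta_0<0$. Hence $\Delta_{n+1}(t)>0$, as required.

### B. Expected maximum

For a target at distance $L$, the transform of $Z_n(1-\sigma_n)$ is

$$
\frac{1-(1-e^{-kL})^n(1-e^{-2kL})}{2k^{2n+1}} .
$$

Integrating over $L>0$ and inverting gives

$$
\mathcal M_n=\sqrt t\;\frac{\Gamma(n+\frac12)}{n!}\,a_n,\qquad a_n=\sum_{i=1}^n\frac1i+\frac1{(n+1)(n+2)} .
$$

For $n=0,1,2,3$, the values of $\mathcal M_n/\sqrt{\pi t}$ are $\frac12,\ \frac7{12},\ \frac{19}{32},\ \frac{113}{192}$. The largest is at $n=2$.

In general, $\mathcal M_{n+1}<\mathcal M_n$ is equivalent to $(2n+1)(a_{n+1}-a_n)<a_n$. The left side is less than $(2n+1)/(n+1)$. For $n=3$ this is $7/4<a_3=113/60$, and for $n\ge4$ it is less than $2<a_n$. The sequence therefore decreases from $n=2$ on.

## IV. Two local maxima for Lévy flights

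Take $\psi(k)=|k|^\alpha$ with $1<\alpha<2$, and put $\beta=1-1/\alpha<1/2$. The target is the point $x=1$, and it is found when the path visits it, as in Ref. [4]. We keep the notation $S$, $Q$, $\sigma_n$, now with Laplace variable $u$.

We have $\hat p=c_\alpha u^{-\beta}$ for a constant $c_\alpha>0$. Define

$$
A(u)=\hat p-\hat P(1)=\frac1\pi\int_0^\infty\frac{1-\cos k}{u+k^\alpha}\,dk .
$$

The value $A_0=A(0)$ is finite. From $u+k^\alpha\ge\sqrt{uk^\alpha}$ and $\alpha<2$ we get $A_0-A(u)=O(\sqrt u)=o(u^\beta)$. This is the step that fails for Brownian motion.

The first-arrival density has transform $\hat P(1)/\hat p$. As $u\to0$, it follows that

$$
\hat S=\frac{A}{u\hat p}\sim\frac{A_0}{c_\alpha}u^{\beta-1},\qquad \hat Q=2A-\frac{A^2}{\hat p}=2A_0-\frac{A_0^2}{c_\alpha}u^\beta+o(u^\beta).
$$

Both $S$ and $Q$ are decreasing, the latter because the killed semigroup is symmetric. The Tauberian and monotone density theorems [17] then give

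$$
S(t)\sim\frac{A_0\,t^{-\beta}}{c_\alpha\Gamma(1-\beta)},\qquad Q(t)\sim\frac{\beta A_0S(t)}t .
$$

Splitting the convolution at $t/2$ and using $\int_0^\infty Q\,dt=2A_0$, we obtain $S*Q\sim2A_0S$. Since $Z_0=p_t$ and $Z_1=tp_t/\beta$,

$$
\sigma_0\sim\frac{\beta A_0S(t)}{t\,p_t}\propto t^{-2\beta},\qquad \frac{\sigma_1}{\sigma_0}\to2 .
$$

By (13), the hitting probability has a strictly negative slope at $r=0$ for all large $t$.

At $r=1$, each unit time interval in $[0,T]$ contains a reset followed by a visit to the target with a fixed positive probability, independently of the other intervals. Also, $T\ge t/2$ except with exponentially small probability. The probability of missing the target is thus exponentially small in $t$, and it lies below $\sigma_0$ for large $t$.

Finally, let $r\to\infty$ at fixed $t$. On average at most $1+rt$ free legs are started. Each finds the target with probability at most $\hat P(1)/\hat p$, evaluated at $u=r$. This is $O(r^{\beta-2})$, by the standard bound $P_s(1)\le Cs$ for stable densities. The last leg reaches the target with probability at most $\langle m(\tau)\rangle$, which tends to zero.

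The hitting probability therefore vanishes as $r\to\infty$. It has a local maximum at $r=0$ and a strictly higher global maximum at a finite positive rate, which proves (v).
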